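\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Tc}{{\mathcal T}^{\mathrm{can}}}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{case}[equation]{}

\title{The optimal gap for $4$-dimensional canonical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

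\begin{document}
\begin{abstract}
The largest canonical threshold below $1$ in dimension four is $65/66$.
This settles Prokhorov's gap conjecture for fourfolds, with the optimal constant.
\end{abstract}
\maketitle

\section{Introduction}

Consider a complex variety $X$ with canonical singularities and a nonzero effective $\QQ$-Cartier Weil divisor $S$ on it. The largest $c$ for which $(X,cS)$ is canonical is the \emph{canonical threshold} $\ct(X,S)$. Write $\Tc_n\subset[0,1]$ for the set of these numbers with $\dim X=n$. This set is expected to satisfy the ascending chain condition (ACC), and in particular to have a gap below $1$.

\begin{conjecture}[{\cite[Conjecture 1.2]{P}}]\label{conj}
The number $\epsilon^{\mathrm{can}}_n:=1-\sup(\Tc_n\setminus\{1\})$ is positive.
\end{conjecture}

For surfaces, $\epsilon_2^{\mathrm{can}}=1/2$. The threefold case is due to Prokhorov.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{P}}]\label{th-P}
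One has $\epsilon_3^{\mathrm{can}}=1/6$. At a singular terminal threefold point, a canonical threshold less than $1$ is at most $4/5$.
\end{theorem}

Dimension three is now completely understood. After Stepanov's work on smooth threefolds \cite{St}, the ACC was proved in \cite{C,HLL}, and $\Tc_3$ was determined in \cite{CCW}. These results use the classification of terminal threefold singularities and their divisorial contractions. No such classification is available for fourfolds, and to our knowledge Conjecture \ref{conj} was open for every $n\ge4$. We prove it for $n=4$, with the best constant and no further assumption on $X$ or $S$.

\begin{theorem}\label{main}
$\epsilon_4^{\mathrm{can}}=1/66$.
\end{theorem}

The threshold $65/66$ is attained by a weighted blowup with exceptional divisor $\PP(5,6,22,33)$, see Example \ref{ex}. This space has the largest Fano index among canonical Fano threefolds, as conjectured by Wang \cite{W} and proved by Jiang and Liu \cite{JL}. Another related result is the gap below $1$ for minimal log discrepancies of threefolds \cite{J,LX}. We use neither result. Our method does not settle Conjecture \ref{conj} for $n\ge5$, nor the ACC for $\Tc_4$.

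The proof studies a divisor $E$ computing the threshold. Two or three log pluricanonical forms of small degree that are independent on $E$ allow us to pass to a threefold or a surface, where the gap is known. We find such forms by Riemann--Roch on the proper transform of $S$. Applying Reid's formula to an exceptional divisor is an idea of Kawakita \cite{Ka}, and our analysis of baskets uses the packings of J.~A.~Chen and M.~Chen \cite{CC}.

\section{Preliminaries}

\begin{case}\textbf{Notation.}
Varieties are quasi-projective over $\CC$. The log discrepancy of a divisor $G$ is $A(G;X,\Delta)$, or $A_X(G)$ if $\Delta=0$. We use the minimal model program (MMP) of \cite{BCHM} and the standard results of \cite{KM}. In particular, the sheaf of a $\QQ$-Cartier Weil divisor on a klt variety is Cohen--Macaulay (CM) \cite[5.25]{KM}. ``Vanishing'' means relative Kawamata--Viehweg vanishing.

Call $(X,S)$ \emph{bad} if $X$ is a terminal fourfold and $65/66<\ct(X,S)<1$. A terminal modification does not change a positive threshold. So, given Example \ref{ex}, we have to show that bad pairs do not exist.

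In a bad pair $X$ is smooth in codimension two, and $S$ has multiplicity at most one along any surface. As $S$ is CM, it is normal. Theorem \ref{th-P}, applied to a general hyperplane section, shows that $(X,S)$ is canonical outside finitely many points.
\end{case}

\begin{case}\label{setup}
Let $(X,S)$ be bad, with $X$ $\QQ$-factorial. After shrinking, $X$ is affine, $K_X\sim_\QQ S\sim_\QQ0$, and $(X,S)$ is canonical outside one point $P$. Put $c:=\ct(X,S)$. Take a $\QQ$-factorial terminal modification of $(X,cS)$ and run the $K$-MMP over $X$, as in \cite[2.10]{Co}. The last step is a divisorial contraction $\pi\colon Y\to X$, where $Y$ is $\QQ$-factorial and terminal. Its exceptional divisor $E=\pi^{-1}(P)$ computes $c$. Let $T$ be the proper transform of $S$ and write
\begin{gather*}
K_Y=\pi^*K_X+dE,\qquad T=\pi^*S-mE,\qquad c=d/m,\\
b:=m-d>0,\qquad M:=m/b=1/(1-c)>66,\qquad N:=K_Y+T.
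\end{gather*}
The divisors $N\sim_\QQ-bE$, $T\sim_\QQ MN$ and $-K_Y\sim_\QQ(M-1)N$ are ample. We use two graded domains $\Gamma$ and $R$, given by
\[
\Gamma_j:=\frac{H^0(Y,-jE)}{H^0(Y,-(j+1)E)},\qquad
R_k:=\frac{H^0(Y,kN)}{H^0(Y,kN-E)}.
\]
A homogeneous element and its lift to $Y$ are denoted by the same letter.
\end{case}

\begin{proposition}\label{reduction}
If there is a bad pair, then there is one as in \textup{\ref{setup}} such that $(Y,T)$ is canonical and one of the following holds.
\begin{enumerate}
\item[(N)] $b<1$.
\item[(G)] $K_X\sim S\sim0$, so that $d,m,b\in\ZZ$, and
\begin{enumerate}
\item[(i)] $\Gamma_j=0$ for $d<j<m$;
\item[(ii)] if $0\ne x\in\Gamma_h$, $h>0$, and $\Gamma_{d-2h}\neq0$, then $b=1$ and $E$ is smooth at the generic points of $E\cap\{x=0\}$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that some bad pair is plt. Then $S$ is klt, so the number $\nu(S)$ of exceptional divisors over $S$ with negative discrepancy is finite. Choose a $\QQ$-factorial plt bad pair with minimal $\nu(S)$, and shrink it as in \ref{setup}. The pair $(Y,T+bE)$ is plt, so $b<1$. Since $K_T+bE|_T$ is the pullback of $K_S$ and $E|_T\ne0$, we have $\nu(T)<\nu(S)$. Thus $(Y,T)$ is not bad. As $(Y,cT)$ is canonical, so is $(Y,T)$.

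Now suppose that no bad pair is plt. Log canonical thresholds of integral divisors in a fixed dimension satisfy the ACC \cite[Theorem 1.1]{HMX}. So we can choose a bad pair with maximal $t:=\lct(X,S)$. Near a non-plt point, take the index one covers of $K_X$ and $S$, then a small $\QQ$-factorialization, and shrink. The pair remains non-plt, and neither threshold decreases \cite[5.20]{KM}. Hence we may assume that we are in \ref{setup}, with $K_X\sim0$ and $S=\{f=0\}$.

Among the ideals $\fa\ni f$ such that $\ord_G\fa\ge A_X(G)$ for some exceptional divisor $G$, choose a maximal one. Then
\begin{equation}\label{max}
\fa=\{g\mid\ord_Gg\ge A_X(G)\}\quad\text{for every such }G,
\end{equation}
and $\fa$ is cosupported at $P$. Replace $f$ by a general element of $\fa$. A log resolution of $\fa$ shows that neither threshold decreases, and that every divisor computing the new canonical threshold appears on that resolution. So the new pair is bad, its log canonical threshold is $t$, and $\ord_E\fa=m\ge d+1=A_X(E)$. Now \eqref{max} with $G=E$ gives (i).

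For (ii), let $Z$ be a component of $E\cap\{x=0\}$, let $\mu$ be the multiplicity of $E$ along $Z$, and let $G$ be the divisor obtained by blowing up $Z\subset Y$. Suppose that $b\mu\ge2$. Then $\ord_G\fa\ge m\mu\ge d\mu+2=A_X(G)$. For $0\ne y\in\Gamma_{d-2h}$ the function $x^2y$ has order at least $d\mu+2$ along $G$, so it lies in $\fa$ by \eqref{max}. But its order along $E$ is $d<m$. Hence $b=\mu=1$.

Finally, if $(Y,T)$ is not canonical, it is bad. Then it is not plt and $\lct(Y,T)\le t$. So $A(G;Y,tT)\le0$ for some exceptional $G$, whose centre must lie in $E$. Since $(X,cS)$ is klt, $t>c$. Therefore
\[
A(G;X,tS)=A(G;Y,tT)-(t-c)m\ord_GE<0,
\]
which is absurd.
\end{proof}

From now on we fix a pair as in Proposition \ref{reduction}. By adjunction $T$ is a canonical threefold and $K_T=N|_T$. Put $F:=E|_T$ and
\[
\OOO_E(D):=\frac{\OOO_Y(D)}{\OOO_Y(D-E)},\qquad
\OOO_F(k):=\frac{\OOO_T(kK_T)}{\OOO_T(kK_T-F)},\qquad p(k):=\chi(\OOO_F(k)).
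\]
For any Weil divisor $D$, the sheaf $\OOO_E(D)$ is CM and torsion free of rank one on $E$. By \cite[5.26]{KM} there are exact sequences
\begin{equation}\label{seq}
0\to\OOO_E(kN-T)\to\OOO_E(kN)\to\OOO_F(k)\to0.
\end{equation}

\begin{lemma}\label{coh}
All sections of $\OOO_E(D)$ lift to $Y$, its $H^1$ and $H^2$ vanish, and its $H^3$ is dual to $H^0(\OOO_E(K_Y+E-D))$. For $|k|\le65$,
\begin{equation}\label{pk}
p(k)=\dim R_k+h^0\bigl(\OOO_E((1-k)N+E)\bigr).
\end{equation}
For $1\le k\le65$ we have $p(k)=\dim R_k$, and $R_k$ injects into $H^0(\OOO_F(k))$.
\end{lemma}

\begin{proof}
If $D$ is nef, then $H^i(Y,D)=0$ for $i>0$ by vanishing. Otherwise $-D$ is nef, and vanishing and formal duality give $H^i_E(Y,D)=0$ for $i\le3$. In both cases $H^i(Y,D)$ injects into $H^i(X\setminus P,\pi_*D)$ for $1\le i\le3$. The latter group is zero for $i=1,2$, because $\OOO_X(\pi_*D)$ is CM. Applying this to $D$ and $D-E$ gives the assertions on $H^0$, $H^1$ and $H^2$. The assertion on $H^3$ is Serre duality. The rest follows from \eqref{seq}, since $\OOO_E(D)$ has no sections when $-D$ is ample.
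\end{proof}

\section{Pencils and nets}

\begin{lemma}\label{euclid}
Let $G$ be a divisor over a smooth variety whose centre $Z$ has codimension two. Let $u,u'$ be functions regular at the generic point of $Z$, of orders $a,a'>0$ along $G$. Assume that $(u^{a'}/u'^a)|_G$ is transcendental over $\CC(Z)$. Then the discrepancy of $G$ is at most $a+a'-\gcd(a,a')$.
\end{lemma}

\begin{proof}
Let $a\le a'$, localize at $Z$, and use induction on $a+a'$. Blow up the successive centres of $G$ until the ideal $(u,u')$ is principal at the centre. A blowup of a maximal ideal $\mathfrak m$ lowers the discrepancy of $G$ by $\ord_G\mathfrak m$. It lowers the order along $G$ of the weak transform of $(u,u')$ by at least as much. So in total the discrepancy drops by at most $a$. If $G$ has appeared, we are done. Otherwise $u'/u$ is regular at the new centre, and transcendence forces $a<a'$. Now apply the induction hypothesis to $u$ and $u'/u$.
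\end{proof}

\begin{case}\label{fibre}
Let $n\in\{1,2\}$, and let $x_0,\dots,x_n\in R$ be algebraically independent homogeneous elements of degrees $h_i$, with divisors $D_i$ on $Y$. Put
\[
h:=h_0+h_1-\gcd(h_0,h_1)\ \text{ if }n=1,\qquad h:=h_0+h_1+h_2\ \text{ if }n=2.
\]
For sufficiently divisible $q$, the sections $x_i^{q/h_i}$ define a map $\varphi\colon Y\dashrightarrow\PP^n$ whose restriction to $E$ is dominant. Let $g\colon W\to Y$ be a log resolution of $T+E+\sum D_i$ that resolves $\varphi$. Let $S_W$ and $E_W$ be the proper transforms of $T$ and $E$. Take a general fibre of $W\to\PP^n$, a component $V$ of it meeting $E_W$, and a component $E_V$ of $E_W\cap V$. Put $S_V:=S_W|_V$.

Then $V$ and $S_V$ are smooth, $K_V=K_W|_V$, and $V\to X$ is birational onto its image and contracts no component of $S_V$. The map $E_V\to E$ is also birational onto its image.
\end{case}

\begin{proposition}\label{cut}
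Let $t\in[1/2,c)$ be rational, with $(1-t)M>1+h$. Then there are a birational contraction $V\dashrightarrow V'$ and an extremal divisorial contraction $V'\to V''$, both over $X$, with the following properties. The varieties $V'$ and $V''$ are $\QQ$-factorial and terminal. The exceptional divisor of $V'\to V''$ is the transform of $E_V$. It computes $\tau:=\ct(V'',S'')$, where $S''$ is the transform of $S_V$, and $t<\tau\le c$.
\end{proposition}

\begin{proof}
Put $\Delta:=(h/\sum h_i)\sum D_i\sim_\QQ hN$ and write
\[
K_W+tS_W+\Theta=g^*(K_Y+tT+\Delta)\sim_\QQ\bigl(1+h-(1-t)M\bigr)g^*N.
\]
We claim that $g|_V$ contracts every component of $\Theta|_V$ with negative coefficient. Let $G$ be a $g$-exceptional divisor with a component of $G\cap V$ that is not contracted. Then $G$ dominates $\PP^n$, and $G\to Y\times\PP^n$ is generically finite onto its image. So $\varphi$ is not defined at the generic point of $Z:=g(G)$, and $\ord_GD_i=eh_i$ for some $e>0$ and all $i$.

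If $n=1$, then $Z$ is a surface, so $Y$ is smooth at its generic point. Lemma \ref{euclid} gives $A_Y(G)-1\le eh=\ord_G\Delta$. If $n=2$, let $f_i$ be a local equation of $(q/h_i)D_i$ coming from a trivialization of $qN$. Choose $u\in\OOO_{Y,Z}$ so that $f_1/f_0$, $f_2/f_0$, $u$ restrict to a transcendence basis of $\CC(G)$. The form
\[
d\log f_0\wedge d\log f_1\wedge d\log f_2\wedge du
\]
has at most simple poles along $\bigcup D_i$, and it has a simple pole along $G$. So $A(G;Y,\Delta)\le0$. In both cases the coefficient of $G$ in $\Theta$ is non-negative, which proves the claim.

Suppose that $K_V+tS_V\sim_\QQ H\ge0$, with $E_V\not\subset\operatorname{Supp}H$. Push $H+\Theta|_V$ forward to the normalization of $g(V)$. We get an effective divisor that is $\QQ$-linearly equivalent to a negative multiple of $N$ and does not contain the image of $E_V$. This is impossible, since that image is projective of positive dimension. Thus $E_V$ lies in the stable base locus of $K_V+tS_V$. It does not lie in that of $K_V+cS_V$, because $(Y,cT)$ is canonical and $K_Y+cT\sim_\QQ0$.

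Over $X$, run the MMP for the terminal pair $(V,cS_V)$, and then the $(K+tS_V)$-MMP with scaling of $(c-t)S_V$. Every divisor is big over $X$, so both end with good minimal models. Hence $E_V$ survives the first program and is contracted in the second. Each step of the second is $K$-negative and $(K+\tau S_V)$-trivial, for a non-increasing sequence of numbers $\tau\in(t,c]$. So the varieties stay terminal and the pairs with boundary $\tau S_V$ stay canonical. The step contracting $E_V$ is the required one.
\end{proof}

\begin{corollary}\label{indep}
Two algebraically independent homogeneous elements of $R$ have $h_0+h_1-\gcd(h_0,h_1)\ge11$. Three such elements have $h_0+h_1+h_2\ge33$. In particular, $\dim R_k\le1$ for $k\le10$.
\end{corollary}

\begin{proof}
Otherwise Proposition \ref{cut} applies with $t=5/6$ and $\dim V=3$, or with $t=1/2$ and $\dim V=2$. This contradicts $\epsilon_3^{\mathrm{can}}=1/6$ or $\epsilon_2^{\mathrm{can}}=1/2$.
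\end{proof}

\section{Riemann--Roch}

For a modulus $r$, let $\bar x\in[0,r)$ be the residue of $x$. Put $\|x\|_r:=\min(\bar x,r-\bar x)$, $B_r(x):=\bar x(r-\bar x)/2r$, and
\[
Q_r(x,v):=B_r(x)+B_r(v)-B_r(x-v)=\min(\bar x,\bar v)-\bar x\bar v/r\ge0.
\]

\begin{lemma}\label{rr}
Put $\alpha:=K_T^2\cdot F>0$, $\kappa:=p(0)-p(1)$ and $J(k):=p(k+1)-p(k)+\kappa$. There is a finite collection of triples $(r,u,v)$, with $\gcd(u,r)=1$ and $0<v\le r/2$, such that for all $k\in\ZZ$
\begin{equation}\label{RR}
J(k)=k\alpha+\sum Q_r(ku,v).
\end{equation}
Moreover, $\delta:=\sum v(r-v)/r-2\kappa\ge\alpha/b$.
\end{lemma}

\begin{proof}
Compactify $T$ to a projective canonical threefold, and let $f\colon T'\to T$ be a $\QQ$-factorial terminal modification. Write $K:=K_{T'}=f^*K_T$. We first choose an integral substitute for $f^*F$ (compare \cite[\S4]{JL}).

Consider the effective Weil divisors $F'$ supported on $f^{-1}(F)$ such that $f_*\OOO(kK-F')=\OOO(kK_T-F)$ for all $k$. The proper transform of $F$ is one, and their coefficients are bounded. Take a maximal one, and run the $(-F')$-MMP over $T$. If a first divisorial step contracted $G$, all local sections of $f_*\OOO(kK-F')$ would vanish along $G$, and $F'+G$ would contradict maximality. So all steps are flops, and we may assume that $-F'$ is $f$-nef. By vanishing, $p(k)=\chi(kK)-\chi(kK-F')$.

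Reid's formula \cite[10.2]{R} gives, for a Weil divisor $D$ on $T'$,
\[
\chi(D+K)-\chi(D)=\mathrm{const}+\tfrac12K\cdot D^2+\sum B_r(iu).
\]
The sum runs over the basket points $\frac1r(1,-1,u)$ of $T'$, with $D\sim iK$ at the point. If $F'\sim eK$ there, put $v:=\overline{eu}$. Then
\begin{equation}\label{RR0}
p(k+1)-p(k)=k\alpha-\tfrac12K\cdot F'^2+\sum\bigl(B_r(ku)-B_r(ku-v)\bigr).
\end{equation}
We may drop the points with $v=0$, and change $(u,v)$ to $(-u,-v)$ where needed. Subtracting the case $k=0$ gives \eqref{RR}, and that case itself gives $\delta=-K\cdot F'^2$. Finally, $Z:=F'-f^*F$ is $f$-exceptional and $K_T$ is ample near $F$, so $K\cdot Z^2\le0$. Hence $\delta\ge-K_T\cdot F^2=\alpha/b$.
\end{proof}

It follows from \eqref{RR} that
\begin{equation}\label{sigma}
J(k)+J(-k)=\sigma(k):=\sum\min(\|ku\|_r,v).
\end{equation}
The next lemma is purely numerical.

\begin{lemma}\label{num}
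Let $p\colon\ZZ\to\ZZ$ be any function satisfying \eqref{RR} with $\alpha,\delta>0$. Assume that $p(0)=1$, $p(10)\le1$, and $p(k)\ge0$ for $|k|\le10$. Then $p(k)\ge1$ for all $k\ge6$. If $\alpha\ne\delta$, then $p(12)=2$ and $p(-11)=0$.
\end{lemma}

\begin{proof}
For $k\ge1$ the integer $J(k)$ is positive. If $p(1)\ge1$, then $\kappa\le0$ and $p$ is strictly increasing on $k\ge1$, which is impossible. So $p(1)=0$, $\kappa=1$, and $p$ is non-decreasing on $k\ge1$. By \eqref{sigma},
\begin{equation}\label{sum}
\sum_{k=1}^{j-1}\sigma(k)=2j-1+p(j)-p(1-j).
\end{equation}
Thus we have the two bounds
\[
\mathrm{(a)}\ \sum_{k=1}^9J(k)=9+p(10)\le10,\qquad\mathrm{(b)}\ \sum_{k=1}^9\sigma(k)\le20.
\]

Suppose that some triple has $v\ge2$. Then $Q_r(v,v)\ge1$, and also $Q_r(v+1,v)\ge1$ if $r\ge6$. For $r\le10$ this gives two values $k\in[1,9]$ with $J(k)\ge2$, contrary to (a). For $r\ge11$ the triple contributes at least $16$ to (b), and at least $21$ if $v\ge3$. Any other triple contributes at least $5$. So there is a single triple, with $v=2$, and then $\delta<0$.

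Hence all $v$ equal $1$. With $\theta:=\{-u/r\}$ we have $Q_r(ku,1)=\{k\theta\}$, and a triple contributes $9-\down{9/r}$ to (b). Since $\sum(1-1/r)>2$, the indices are
\[
(2,3,r),\ r\ge7;\quad(2,4,r),\ 5\le r\le9;\quad(3,3,r),\ 4\le r\le9;\quad\text{or }(3,4,4).
\]
The sum $\sum_{k=1}^9\{k\theta\}$ is $5/2$ for $r=2$, is $3$ for $r=3$, and is at least $13/4$ for $4\le r\le9$. In the last three cases $\alpha\ge1/36$, because $J(1)\in\ZZ$. The sum in (a) is then at least $45/36+9>10$.

So the indices are $(2,3,r)$, with fractions $1/2$, $\theta'$, $\theta$, say. Now \eqref{sum} with $j=6$ gives $p(6)=1$. Hence $J(7)=1$, which forces $\theta'=1/3$. Then $J(5)>1/2+2/3$, so $J(1)=1$ by (a). Therefore $\alpha=1/6-\theta$ and
\[
J(k)=k-\down{k/2}-\down{k/3}-\down{k\theta}.
\]
From $J(7)=1$ we get $1/7\le\theta<1/6$. If $\theta=1/7$, then $\alpha=\delta=1/42$. Otherwise $r\ge13$. As $J(10)=1$ and $J(11)=2$, we have $p(12)=2$. Then \eqref{sum} with $j=12$ reads $6+8+11=25-p(-11)$.
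\end{proof}

\section{Gorenstein case}

Here we exclude case (G) of Proposition \ref{reduction}. In this case $R_k=\Gamma_{kb}$ and $p(0)=1+\dim\Gamma_{b-1}$.

\begin{lemma}
We have $b=1$ and $R_1=0$.
\end{lemma}

\begin{proof}
Let $b\ge2$. The interval $(d,m)$ contains a multiple of $b-1$, so $\Gamma_{b-1}=0$ by (G)(i). By \eqref{pk} and Corollary \ref{indep}, Lemma \ref{num} applies. Hence $R_k\ne0$ for $6\le k\le11$, and so for all $k\ge6$. Choose $k$ with $d\le kb<m$. Then $k>65$, and $kb=d$ by (G)(i). Now (G)(ii) with $h=6b$ gives $b=1$, a contradiction.

So $b=1$, $p(0)=2$, and $p(\pm k)=\dim R_k$ for $1\le k\le65$. If $R_1\neq0$, then Lemma \ref{num} applies to $p-1$ and gives $\dim R_6\ge2$. This contradicts Corollary \ref{indep}.
\end{proof}

Thus $R=\Gamma$ and $d\ge66$. Put $a_k:=\dim R_k$, and let $\Lambda$ be the semigroup of those $k>0$ with $a_k\ne0$.

\begin{lemma}\label{roots}
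Let $0\ne x\in R_h$, with $h>0$ and $d-2h\in\Lambda$. A homogeneous element of $R[1/x]$ that has a power in $R$ lies in $R$. If $0\ne y\in R_{h'}$ is algebraically dependent on $x$, then $\gcd(h,h')\in\Lambda$.
\end{lemma}

\begin{proof}
Such an element is a section of some $\OOO_E(kN)$ outside $\{x=0\}$. By (G)(ii) it is regular in codimension one, hence everywhere, as the sheaf is CM. For the second assertion write $e:=\gcd(h,h')=ih'-jh$ with $i,j\ge0$. Since $y^{h/e}$ and $x^{h'/e}$ are proportional, $(y^i/x^j)^{h/e}$ is proportional to $x$.
\end{proof}

If $\Lambda$ contains coprime numbers $h<h'$ with $h+h'\le11$, it contains all integers $\ge20$. Corollary \ref{indep} and Lemma \ref{roots} then give $1\in\Lambda$, which is false. So
\begin{equation}\label{cond}
\begin{gathered}
a_1=0,\qquad a_2,\dots,a_{10}\le1,\\
a_ha_{h'}=0\quad\text{if }\gcd(h,h')=1\text{ and }h+h'\le11.
\end{gathered}
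\end{equation}

Since $F\sim-K_T$, we can take $F'=f^*F$ in the proof of Lemma \ref{rr}. Then $v\equiv-u$, no basket point on $f^{-1}(F)$ is dropped, and $\delta=\alpha$. We record the basket as a list of reduced fractions $v/r$. By \eqref{RR0} and \eqref{sigma},
\begin{equation}\label{K3}
\begin{gathered}
\alpha=\sum\frac{v(r-v)}r-4,\qquad p(k)=2+\frac{k^2\alpha}2-\sum B_r(kv),\\
p(k+1)-2p(k)+p(k-1)=\sigma(k)-4.
\end{gathered}
\end{equation}

\begin{lemma}\label{list}
The basket is one of the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|l}
\text{No.}&\text{basket}&\alpha&\text{some values of }a_k\\\hline
1&\frac25,\frac25,\frac14,\frac17&1/140&a_5=a_7=1,\ a_{15}=2\\
2&\frac12,\frac12,\frac13,\frac13,\frac15,\frac18&1/120&a_6=a_8=a_9=1,\ a_{15}=2\\
3&\frac12,\frac25,\frac13,\frac14,\frac19&1/180&a_8=a_9=a_{10}=a_{12}=1,\ a_{11}=0\\
4&\frac37,\frac13,\frac14,\frac18&1/168&a_7=a_8=1,\ a_{16}=2\\
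5&\frac12,\frac25,\frac27,\frac18&1/280&a_7=a_8=a_{10}=1
\end{array}
\]
In all cases $\min\Lambda\ge5$.
\end{lemma}

\begin{proof}
A fraction $v/r$ with $v\ge2$ is the mediant of its two Farey parents. Replace it by them, and repeat until only fractions $1/j$ remain. Let $n_j$ be the final number of fractions $1/j$, and put $l:=\sum_{j\ge6}n_j$. Let $e_j$ be the number of times a fraction with denominator $j$ was replaced.

The function $\min(\|kv\|_r,v)$ is piecewise linear in $(v,r)$, with breaks only at slopes of denominator at most $k+1$. So for $k\le7$ the value $\sigma(k)$ is changed only by
\[
\tfrac25\to\tfrac12,\tfrac13;\qquad\tfrac37\to\tfrac12,\tfrac25;\qquad\tfrac27\to\tfrac13,\tfrac14;\qquad\tfrac38\to\tfrac13,\tfrac25.
\]
From this list, $e_8\le e_5$ and $e_7+e_8\le e_5+n_4$. Also, for $k=1,\dots,7$ the difference $\sigma(k)-\sum_{j\nmid k}n_j$ equals
\[
0,\quad0,\quad0,\quad e_5,\quad-2e_5,\quad2e_5+e_7,\quad e_8-e_5-2e_7.
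\]
Substituting into the last equation of \eqref{K3}, we get
\begin{align*}
n_2&=2+3a_2-a_3,\qquad n_3=2+2a_3-a_4,\\
n_4+n_5+l&=2-2a_2-a_3+a_4,\\
n_5+l+e_5&=2-a_3-a_4+a_5,\\
n_5+2l&=2-a_2-2a_3-a_4+a_6,\\
e_7&=n_6-2e_5+2+2a_2+a_3-a_4+a_5-2a_6+a_7,\\
e_8&=n_7+e_5+2e_7-2-a_2+a_6-2a_7+a_8.
\end{align*}

Suppose that $\min\Lambda\le4$. By \eqref{cond}, $a_5=a_7=0$ and $(a_2,a_3,a_4,a_6,a_8)$ is one of
\[
(1,0,1,1,1),\quad(0,1,0,1,0),\quad(0,0,1,0,1),\quad(0,0,1,1,1).
\]
In each case $e_5=0$. In the first two, $e_7=1$ and $n_4=0$. In the third, $e_8=1$. These violate the inequalities above. In the fourth, $n_6=1$ and $e_7=0$, so the basket is $\frac12,\frac12,\frac13,\frac14,\frac14,\frac16$ and $\alpha=0$.

Hence $a_2=a_3=a_4=0$, $n_2=n_3=2$, and $e_5=n_4+a_5$. If $a_6=l=0$, then $n_4=0$ and $e_7,e_8\ge1$, whereas $e_7+e_8\le a_5$. So $l=1$. Let $1/r$, $r\ge6$, be the fraction counted by $l$. There are three cases.

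\emph{Case $a_5=1$.} Here $a_6=0$, $n_4=1$ and $e_5=2$. The basket is $\frac25,\frac25,\frac14,\frac1r$, and $\alpha=\frac3{20}-\frac1r$ gives $r\ge7$. The equations $e_7=e_8=0$ then give $r=7$.

\emph{Case $a_6=1$.} Here $a_5=0$, $n_5=1$, and $n_4=e_5=e_7=e_8=0$. Hence $n_6=a_7=0$. The basket is $\frac12,\frac12,\frac13,\frac13,\frac15,\frac1r$, with $\alpha=\frac2{15}-\frac1r$.

\emph{Case $a_5=a_6=0$.} Here $n_4=e_5=1$, $e_7=n_6+a_7$ and $e_8=n_7+2n_6-1+a_8$. If $e_8=1$, then $e_7=0$ and $r=7$, and the basket $\frac12,\frac38,\frac14,\frac17$ has $\alpha<0$. So $e_8=n_6=0$ and $e_7=a_7\le1$. The basket is
\[
\tfrac12,\tfrac25,\tfrac13,\tfrac14,\tfrac1r\qquad\text{or}\qquad
\tfrac37,\tfrac13,\tfrac14,\tfrac1r\qquad\text{or}\qquad
\tfrac12,\tfrac25,\tfrac27,\tfrac1r,
\]
with $\alpha+\frac1r=\frac7{60}$, $\frac{11}{84}$, $\frac9{70}$ respectively.

In the last two cases $\alpha>0$ gives $r\ge8$, and so $a_8=1$. Then $a_9=\sigma(8)-2-a_7$ and $a_{10}=\sigma(9)-5+2a_9$. For the four baskets, in the order listed, the conditions $\alpha>0$ and $a_9,a_{10}\le1$ leave only $r=8,9,8,8$. The values in the table follow from \eqref{K3}.
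\end{proof}

\begin{lemma}
Case \textup{(G)} does not occur.
\end{lemma}

\begin{proof}
In each row of Lemma \ref{list}, $1/\alpha$ is the Cartier index of $K_{T'}$ along $f^{-1}(F)$. As $T'$ has isolated singularities, $K_T^2\cdot F_1\in\alpha\ZZ_{>0}$ for every component $F_1$ of $F$. So $F$ is a prime divisor.

Write $x_h$ for a generator of $R_h$ when $a_h=1$. In each row $\Lambda$ contains all integers $\ge42$, so Lemma \ref{roots} applies for $h\le12$. Thus $x_{h_0}$ and $x_{h_1}$ are independent, where, in the order of the table,
\[
(h_0,h_1)=(5,7),\ (6,8),\ (8,9),\ (7,8),\ (7,8).
\]
Let $R'\subset R$ be the subring generated in degrees $\le32-h_0-h_1$. By Corollary \ref{indep} it has transcendence degree $2$. We choose non-proportional elements $s,s'\in R'_k$ as follows.
\begin{itemize}
\item In Nos.\ 1, 2, 4 take $k=15,15,16$. In No.\ 2 take $s=x_6x_9$.
\item In No.\ 3 take $(x_8x_{10},x_9^2)$ or $(x_8x_{12},x_{10}^2)$. If both pairs were proportional, $(x_{10}^2/x_9)^2$ would be proportional to $x_{10}x_{12}$. Lemma \ref{roots} would then give $a_{11}\ne0$.
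\item In No.\ 5 take $(x_7^4,x_8x_{10}^2)$ or $(x_7^2x_8^2,x_{10}^3)$. If both pairs were proportional, so would be $x_7^8$ and $x_8^7$.
\end{itemize}
Let $\rho$ be the largest index in the basket. In all cases $k\alpha\le1/\rho$. Equality holds only for $s=x_6x_9$ in No.\ 2 and for $s=x_8x_{12}$ in No.\ 3.

By Lemma \ref{coh}, $s/s'$ is not constant on $F$. Let $C$ be a moving component of a general member of the pencil $\langle s,s'\rangle$ on the normalization of $F$. Then $K_T\cdot C\le k\alpha$.

The ring $R'$ contains elements $x_h$, $x_{h'}$ of coprime degrees. The function $x_h^{h'}/x_{h'}^h$ on $F$ is algebraic over $\CC(s/s')$, so it is a nonzero constant on $C$. Hence the $\QQ$-divisors $\frac1h\operatorname{div}x_h$ and $\frac1{h'}\operatorname{div}x_{h'}$ on $T'$ pull back to the same effective divisor on the normalization of $C$. Its degree is $K_T\cdot C>0$. By coprimality, its coefficient over a point of $T'$ of index $r$ lies in $\frac1r\ZZ$. Therefore $K_T\cdot C\ge1/\rho$.

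So we are in one of the two cases of equality, and $C$ is a whole member of the pencil. Thus the pencil has no fixed component, and $\CC(s/s')$ is algebraically closed in $\CC(F)$. By Lemmas \ref{roots} and \ref{coh}, the function $x_6^3/x_9^2$ (in No.\ 2) or $x_8^3/x_{12}^2$ (in No.\ 3) is not constant on $F$. It is a rational function of $s/s'$, so its zeros and poles include two distinct members of the pencil. But they all lie in the single member $\{s=0\}$, a contradiction.
\end{proof}

The constant in Theorem \ref{main} cannot be improved, even for smooth $X$.

\begin{example}\label{ex}
Let $S\subset X=\CC^4$ be the isolated singularity
\[
x^2+y^3+z^{11}+zw^{12}=0.
\]
It has degree $66$ for the weights $(33,22,6,5)$. Let $Y\to X$ be the weighted blowup, with exceptional divisor $E$, and let $T$ be the transform of $S$. Then $A_X(E)=\ord_ES=66$, so $\ct(X,S)\le65/66$.

The pair $(Y,T+E)$ is crepant to $(X,S)$ and is locally a finite quotient of a normal crossing pair. So $A(G;X,S)$ is a non-negative integer for every exceptional $G$. If it is zero, the centre of $G$ on $Y$ is $E$ or $E\cap T$. As $Y$ is smooth at the generic point of that centre, $\ord_GS\ge66$. Thus $A(G;X,S)+\frac1{66}\ord_GS\ge1$ in all cases, and $\ct(X,S)=65/66$.
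\end{example}

\section{Non-Gorenstein case}

It remains to exclude case (N), in which $K_X+S$ is not Cartier. Since $b<1$, we have $\delta>\alpha$, and \eqref{pk} gives $p(0)=1$. By Lemma \ref{num} and \eqref{pk},
\begin{equation}\label{N}
R_6\ne0,\quad R_7\ne0,\quad\dim R_{12}=2,\quad H^0(\OOO_E(12N+E))=0.
\end{equation}
Choose nonzero $x_6\in R_6$ and $x_7\in R_7$, and $x_{12}\in R_{12}$ not proportional to $x_6^2$. Since $X$ is affine, we can choose the lift of $x_{12}$ so that its divisor has no common component with $D:=\operatorname{div}x_6$.

Apply \ref{fibre} to $x_6,x_{12}$, so that $h=12$. As $M/5>13$, Proposition \ref{cut} gives a contraction of threefolds $V'\to V''$ with $\tau>4/5$. Denote by $E'$ and $S'$ the transforms of $E_V$ and $S_V$ on $V'$.

\begin{lemma}\label{123}
The map $V'\to V''$ is the $(1,2,3)$-blowup of a smooth point. The equation of the curve $C:=S'|_{E'}$ in $E'=\PP(1,2,3)$ has degree $6$ and contains $z_2^3$ and $z_3^2$. The section of $6(K_{V'}+S')$ induced by $x_6$ cuts out $6L$ on $E'$, where $L:=\{z_1=0\}$.
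\end{lemma}

\begin{proof}
Since $\tau>1/2$, the image of $E'$ is a point. It is smooth by Theorem \ref{th-P}. By Kawakita's theorem \cite{Ka}, a terminal threefold divisorial contraction to a smooth point is, in suitable coordinates $z_1,z_2,z_3$, the blowup with weights $(1,\beta,\gamma)$, where $\beta\le\gamma$ are coprime.

Let $\psi$ be an equation of $S''$, of weight $\mu$, so that $\tau=(\beta+\gamma)/\mu<1$. The only monomial of degree $\le2$ that can occur in $\psi$ is $z_3^2$. It does occur, as otherwise the ordinary blowup gives $\tau\le2/3$. A cubic monomial in $z_1,z_2$ also occurs, as otherwise the $(1,1,2)$-blowup gives $\tau\le3/4$. So $\mu\le2\gamma$ and $\mu\le3\beta$. Since $\tau\le5/6$, both are equalities. This proves the first two assertions.

The pair $(Y,T)$ is canonical, so $x_6$ and $x_7$ induce sections of the corresponding multiples of $K_V+S_V$ and of $K_{V'}+S'$. Near $E'$ we have $K_{V'}+S'\sim-E'$. So they restrict to nonzero weighted forms $g_6$, $g_7$ of degrees $6$, $7$. By Corollary \ref{indep} the elements $x_6,x_7,x_{12}$ are dependent. Hence $x_7^6/x_6^7$ is a nonzero constant on $E_V$. It follows that $g_7/g_6$ is a form of degree one, and $g_6$ is proportional to $z_1^6$.
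\end{proof}

Take a common resolution $\widetilde V$ of $V$ and $V'$ on which the transform $\widetilde E$ of $E_V$ is smooth. Let $\phi\colon\widetilde V\to Y$ and $\phi'\colon\widetilde V\to V'$ be the induced maps. For a curve $G\subset\widetilde E$, let $\ord_G$ of a divisor mean the coefficient of $G$ in its pullback to $\widetilde E$.

\begin{lemma}\label{ineq}
Every curve $G\subset\widetilde E$ satisfies
\[
A(G;E',C)+\ord_GT>\tfrac16\ord_GD.
\]
\end{lemma}

\begin{proof}
Let $D_V$ be the divisor of $x_6$ as a section of $6(K_V+S_V)$. Then
\[
\tfrac16D_V-\tfrac1MS_V-g^*\bigl(\tfrac16D-\tfrac1MT\bigr)\big|_V
=\bigl(K_W+cS_W-g^*(K_Y+cT)\bigr)\big|_V.
\]
The pair $(Y,cT)$ is terminal, because $Y$ is terminal and $(Y,T)$ is canonical. So every $g$-exceptional divisor has a positive coefficient on the right. The proper transform of $D$ lies over one point of $\PP^1$, and so misses $V$. Hence, for a small rational $\eta>0$,
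\[
\tfrac16D_V-\tfrac1MS_V\ge g^*\Xi|_V,\qquad\text{where }\ \Xi:=\tfrac{1+\eta}6D-\tfrac1MT\sim_\QQ\eta N.
\]
Let $\Xi'$ be the pushforward of the left side to $V'$. As $\Xi$ is nef, the negativity lemma gives $\phi'^*\Xi'\ge\phi^*\Xi$. Restricting to $\widetilde E$, we get
\begin{equation}\label{neg}
\ord_GL-\tfrac1M\ord_GC\ge\tfrac{1+\eta}6\ord_GD-\tfrac1M\ord_GT.
\end{equation}

If $\ord_GL=0$, then \eqref{neg} gives $\ord_GT-\ord_GC\ge\frac16\ord_GD$. The assertion follows, since $A_{E'}(G)>0$. Now let $\ord_GL>0$. By Lemma \ref{123}, $C$ meets $L$ transversally at a single smooth point of $E'$. So $(E',C+L)$ is log canonical near $L$, and $A(G;E',C)\ge\ord_GL>0$. This suffices if $\ord_GD=0$, and otherwise we conclude by \eqref{neg}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Let $\omega$ be the rational $2$-form on $E'$ with divisor $-C$. Its order along a curve $G\subset\widetilde E$ is $A(G;E',C)-1$. Let $s$ be a local section of $\OOO_Y(K_Y)=\OOO_Y(N-T)\subset\OOO_Y(N)$. On $\widetilde E$, the sixth power of the function $sx_6/x_7$ is a constant multiple of $s^6/x_6$. So this function has order at least $\ord_GT-\frac16\ord_GD$ along every $G$ over the domain of $s$. By Lemma \ref{ineq} the form $(sx_6/x_7)\,\omega$ has order greater than $-1$ along $G$, so it is regular. We obtain a homomorphism
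\[
\OOO_Y(K_Y)\longrightarrow\phi_*\omega_{\widetilde E},\qquad s\longmapsto(sx_6/x_7)\,\omega.
\]
It is surjective at the generic point of the surface $\phi(\widetilde E)$.

That surface lies in $E\cap\{x_{12}=\lambda x_6^2\}$ for some $\lambda\in\CC$. So the homomorphism factors through the sheaf $\mathscr Q$ defined by
\[
0\to\OOO_E(K_Y-12N)\xrightarrow{\ x_{12}-\lambda x_6^2\ }\OOO_E(K_Y)\to\mathscr Q\to0.
\]
Since $\mathscr Q$ has two-dimensional support, $H^2(\mathscr Q)$ surjects onto $H^2(\phi_*\omega_{\widetilde E})$. By the Grauert--Riemenschneider theorem, the latter is $H^2(\omega_{\widetilde E})=\CC$.

On the other hand, Lemma \ref{coh} and \eqref{N} give $H^2(\OOO_E(K_Y))=0$ and $H^3(\OOO_E(K_Y-12N))=0$. So $H^2(\mathscr Q)=0$, and this contradiction excludes case (N). Thus there are no bad pairs, and Example \ref{ex} completes the proof.
\end{proof}

\end{document}
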